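\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\tj}{\mathsf{j}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{The Arrays That Admit an Exact Semidefinite Formulation of Gridless $\ell_{2,1}$ Mixed-Norm Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mixed-norm minimization is a standard method for estimating frequencies and directions from multiple measurement vectors. Steffens, Pesavento and Pfetsch reduced the $\ell_{2,1}$ problem to a compact convex problem, SPARROW, which for uniform linear arrays can be solved without a grid by one semidefinite program (SDP). In this work we determine how far this equivalence extends. For six or more sensors, at arbitrary positions and in any dimension, an exact gridless SDP exists if and only if the sensors lie on a lattice and on at most two parallel lines. This holds for the covariance formulation and for every fixed number $N\ge5$ of snapshots. For these arrays we state the SDP explicitly. For all others we exclude SDPs of every finite size and every structure. For uniform rectangular arrays in the plane we settle every $N$. In particular, the two-dimensional atomic norm has no exact SDP already for $3\times3$ samples and one snapshot. As a further consequence, the complex cut polytope $\mathrm{CUT}^n_\infty$ has no semidefinite representation for $n\ge5$.
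\end{abstract}

\begin{IEEEkeywords}
Mixed-Norm Minimization, Gridless Estimation, Atomic Norm, Spectrahedral Shadows
\end{IEEEkeywords}

\section{Introduction}

Jointly sparse signals are commonly recovered from Multiple Measurement Vectors (MMVs) by $\ell_{2,1}$ mixed-norm minimization. In Direction-Of-Arrival (DOA) estimation this is traditionally done on a frequency grid \cite{malioutov}, so that the cost depends on both the grid and the number of snapshots. The SPARROW theorem of Steffens, Pesavento and Pfetsch \cite{sparrow} removes the dependence on the snapshots. For Uniform Linear Arrays (ULAs), possibly with missing sensors, the same paper also removes the grid. The result is a single SemiDefinite Program (SDP), equivalent to Atomic Norm Minimization (ANM) \cite{tang,yangxie}.

Much subsequent work has aimed at other geometries. Gridless relaxations of SPARROW are available for partly calibrated rectangular arrays \cite{liu}. Multilevel Toeplitz relaxations are exact when their solution satisfies a rank condition \cite{yxs,sanchez}. The hierarchy of \cite{xu} approaches the multidimensional atomic norm, but its size is increased until a test on the given data succeeds. None of these results provides one SDP that is exact for all data.

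On the negative side, the basic Toeplitz relaxation of the trigonometric moment problem usually fails in two dimensions \cite{rudin,gabardo,bn}. This does not exclude other SDPs. Scheiderer \cite{scheiderer} gave the first convex semialgebraic sets that have no semidefinite representation at all, among them cones of nonnegative polynomials, and further examples followed \cite{fawzi,bkt}. To our knowledge, no classification of sensor arrays has been derived from these results. The difficulty is that a small or irregular array provides only few trigonometric polynomials from which to build a counterexample.

In this paper we give such a classification. Our contributions are as follows:
\begin{itemize}
\item We extend the exact gridless SPARROW equivalence to all arrays on two rows of a lattice, with no rank condition.
\item We prove that no other array of six or more sensors admits an exact SDP. This converse is the main result.
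\item For rectangular arrays in the plane we prove the converse for every number of snapshots.
\item We show that the complex cut polytope of order $n\ge5$ is not semidefinitely representable.
\end{itemize}

Section~\ref{sec:model} introduces the signal model, and Section~\ref{sec:mixed} defines exact SDPs. The classification is given in Section~\ref{sec:main}. Its positive part is proved in Section~\ref{sec:impl}, and the obstructions behind its negative part are constructed in Section~\ref{sec:obs}. Section~\ref{sec:related} compares the results with earlier work, and Section~\ref{sec:conc} lists the cases that remain open.

\textbf{Notation:} Matrices and column vectors are set in boldface, $\tj$ is the imaginary unit, and $(\cdot)^\tT$, $(\cdot)^\tH$, $\tr$ and $\otimes$ denote transpose, conjugate transpose, trace and Kronecker product. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\tF$ for the Frobenius norm, and $\|\mb X\|_{2,1}$ for the sum of the Euclidean norms of the rows of $\mb X$. For sets of vectors, $\Lambda-\Lambda'$ is the set of all differences and $\pm\Lambda=\Lambda\cup(-\Lambda)$.

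\section{Signal Model}\label{sec:model}

An \emph{array} is a set $\Lambda=\{\mb\rho_1,\dots,\mb\rho_M\}$ of $M$ distinct sensor positions in $\R^d$, measured in half wavelengths. Its \emph{co-array} is $\Lambda-\Lambda$, and its steering vector $\mb a(\mb\nu)$ has the entries
\begin{equation}
a_m(\mb\nu)=\mathrm e^{-\tj\pi\mb\rho_m^\tT\mb\nu}.
\end{equation}
The $N$ snapshots form the $M\times N$ matrix $\mb Y=\sum_l\mb a(\mb\mu_l)\mb\psi_l^\tT+\mb N$, with source signals $\mb\psi_l$ and noise $\mb N$. The sample covariance matrix is $\hat{\mb R}=\mb Y\mb Y^\tH/N$.

The frequencies $\mb\mu_l$ lie in a \emph{field of view} $\Omega$, by which we mean a compact subset of $\R^d$ with nonempty interior. Examples are $[-1,1]$ for linear arrays, the unit disk for planar arrays, and $[-1,1]^d$ for multidimensional harmonic retrieval.

\section{Gridless Mixed-Norm Minimization and Semidefinite Representations}\label{sec:mixed}

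Let $\lambda>0$ and $\mb A=[\mb a(\mb\nu_1),\dots,\mb a(\mb\nu_K)]$. In the gridless $\ell_{2,1}$ problem the frequencies are optimization variables:
\begin{equation}\label{eq:l21}
\min_{K,\ \mb\nu_k\in\Omega,\ \mb X}\ \frac12\|\mb A\mb X-\mb Y\|_\tF^2+\lambda\sqrt N\|\mb X\|_{2,1}.
\end{equation}
For fixed $\mb A$, \cite[Theorem~1]{sparrow} and its proof show that the minimum over $\mb X$ is $\lambda N/2$ times the minimum of
\[
\tr\big((\mb A\mb S\mb A^\tH+\lambda\mb I)^{-1}\hat{\mb R}\big)+\tr(\mb S)
\]
over nonnegative diagonal $\mb S$. A minimizer $\hat{\mb S}$ yields the minimizer
\begin{equation}\label{eq:X}
\hat{\mb X}=\hat{\mb S}\mb A^\tH(\mb A\hat{\mb S}\mb A^\tH+\lambda\mb I)^{-1}\mb Y.
\end{equation}
As the frequencies vary, $\mb T=\mb A\mb S\mb A^\tH$ ranges over the convex cone $\cT$ generated by the matrices $\mb a(\mb\nu)\mb a^\tH(\mb\nu)$, $\mb\nu\in\Omega$. This cone is closed, since its generators form a compact set and have trace $M$. Hence the value of \eqref{eq:l21} is $\frac{\lambda N}2\phi(\hat{\mb R})$, where
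\begin{equation}\label{eq:phi}
\phi(\mb R)=\min_{\mb T\in\cT}\ \tr\big((\mb T+\lambda\mb I)^{-1}\mb R\big)+\frac1M\tr(\mb T).
\end{equation}

A \emph{spectrahedral shadow}, or \emph{shadow}, is a set of the form $\{\mb x:\mb L(\mb x,\mb w)\succeq\mb0\text{ for some }\mb w\}$, where $\mb L$ is an affine map into the Hermitian matrices of some finite size. Shadows are semialgebraic. They are preserved by affine images and preimages, finite intersections, closures and passage to the dual cone, and hence by closed conic hulls \cite[Ch.~3]{np}.

\begin{definition}\label{def}
Problem \eqref{eq:l21} has an \emph{exact SDP for $N$ snapshots} if
\[
\{(\mb Y,\tau)\in\mathbb C^{M\times N}\times\R:\tau\ge\phi(\mb Y\mb Y^\tH/N)\}
\]
is a shadow. It has an \emph{exact covariance SDP} if
\[
\{(\mb R,\tau):\mb R\succeq\mb0,\ \tau\le\phi(\mb R)\}
\]
is a shadow.
\end{definition}

These conditions cover the two types of programs in \cite{sparrow}. If a fixed minimization SDP, with $\mb Y$ entering its constraints affinely, has the correct value for all $\mb Y$, then the first set is a shadow by closure. If $\mb R$ enters its objective affinely instead, then the second set is a shadow by duality. The size and the structure of the SDP are not restricted.

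\section{The Range of the Gridless Sparrow Equivalence}\label{sec:main}

We call $\Lambda$ a \emph{two-row array} if
\begin{equation}\label{eq:tworow}
\mb\rho_m=\mb\rho_0+n_m\mb b_1+e_m\mb b_2,
\end{equation}
with $n_m\in\{0,\dots,L-1\}$, $e_m\in\{0,1\}$ and linearly independent $\mb b_1,\mb b_2$. We say that $\Omega$ \emph{covers a period} if $(\mathrm e^{-\tj\pi\mb b_1^\tT\mb\nu},\mathrm e^{-\tj\pi\mb b_2^\tT\mb\nu})$ attains every pair of unimodular numbers on $\Omega$. If all $e_m$ vanish, $\mb b_2$ is omitted from both definitions. Every sufficiently large ball covers a period, and for integer $\mb b_1,\mb b_2$ so does $[-1,1]^d$. Let $\mb J$ be the $M\times2L$ matrix whose $m$th row selects entry $e_mL+n_m+1$.

\begin{theorem}\label{th:main}
(a) For a two-row array, a field of view that covers a period, and any $N$, problem \eqref{eq:l21} is equivalent to the SDP
\begin{subequations}\label{eq:sdp}
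\begin{align}
\min_{\mb U,\mb T_0,\mb T_1}\ &\tr(\mb U\hat{\mb R})+[\mb T_0]_{1,1}\\
\mathrm{s.t.}\ &\begin{bmatrix}\mb U&\mb I\\ \mb I&\mb J\mb\varGamma\mb J^\tT+\lambda\mb I\end{bmatrix}\succeq\mb0,\label{eq:sdpb}\\
&\mb\varGamma=\begin{bmatrix}\mb T_0&\mb T_1^\tH\\ \mb T_1&\mb T_0\end{bmatrix}\succeq\mb0,\label{eq:sdpc}
\end{align}
\end{subequations}
where $\mb T_0,\mb T_1$ are $L\times L$ Toeplitz matrices. Its value is $\phi(\hat{\mb R})$. Every optimal $\mb J\mb\varGamma\mb J^\tT$ can be written as $\mb A\hat{\mb S}\mb A^\tH$, and \eqref{eq:X} then solves \eqref{eq:l21}.

(b) For every array in $\R^d$ with $M\ge6$ sensors and every $N\ge5$, the following are equivalent:
\begin{enumerate}
\item[(i)] For some field of view, \eqref{eq:l21} has an exact SDP for $N$ snapshots.
\item[(ii)] For some field of view, \eqref{eq:l21} has an exact covariance SDP.
\item[(iii)] The array is a two-row array.
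\end{enumerate}
\end{theorem}

The gridless formulation of \cite{sparrow} is the case $e_m=0$ of (a). Part (b) excludes, for example, all circular arrays with $M\ge6$, and all L-shaped arrays with $M\ge6$ that have at least two sensors on each arm besides the corner.

Some condition on $N$ is needed in (b). For affinely independent sensors, a large field of view and $N=1$, the atomic norm is the $\ell_\infty$ norm, which has an exact SDP. For rectangular arrays, however, the condition can be removed.

\begin{theorem}\label{th:ura}
Let $\Lambda=\prod_{i=1}^d\{0,\dots,M_i-1\}$ with $d\ge2$ and all $M_i\ge2$, and let $\Omega=[-1,1]^d$. Let $N\ge1$, and assume $N\ge2$ if $\Lambda$ is the $2\times2\times2$ array. Then \eqref{eq:l21} has an exact SDP for $N$ snapshots if and only if $d=2$ and $\min(M_1,M_2)=2$.
\end{theorem}

Theorem~\ref{th:main}(a) is proved in Section~\ref{sec:impl}. The other statements are derived at the end of this section from two lemmas and a list of small arrays.

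For a finite set $D=-D\subset\R^d$ containing $\mb0$, let $\cV(D)$ be the space of real-valued linear combinations of the functions $\mathrm e^{-\tj\pi\mb\delta^\tT\mb\nu}$, $\mb\delta\in D$. Let $\cP(D)$ be the cone of those that are nonnegative on $\Omega$. If $\cP(D)$ is a shadow and $D'\subset D$, then the linear section $\cP(D')$ is a shadow too.

\begin{lemma}\label{lem:red}
If \eqref{eq:l21} has an exact SDP for $N$ snapshots, then $\cP(\pm(\Lambda-\Lambda_0))$ is a shadow for every $\Lambda_0\subset\Lambda$ with $1\le|\Lambda_0|\le N$. If it has an exact covariance SDP, then $\cP(\Lambda-\Lambda)$ is a shadow.
\end{lemma}

\begin{IEEEproof}
For $\mb Q\in\mathbb C^{M\times N}$, exchanging two suprema gives
\begin{multline*}
\sup_{\mb Y}\ \tfrac2{\sqrt N}\re\tr(\mb Q^\tH\mb Y)-\phi(\mb Y\mb Y^\tH/N)\\
=\sup_{\mb T\in\cT}\ \tr\big(\mb Q^\tH(\mb T+\lambda\mb I)\mb Q\big)-\tfrac1M\tr(\mb T).
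\end{multline*}
This is finite exactly on $\mathcal B=\{\mb Q:\|\mb Q^\tH\mb a\|\le1\text{ on }\Omega\}$. The affine inequalities valid on a shadow form a shadow, so $\mathcal B$ is a shadow under the first hypothesis.

Let the columns of $\mb Q_0$ be the unit vectors of the sensors in $\Lambda_0$, divided by $\sqrt{|\Lambda_0|}$, followed by zero columns. With $f_{\mb\Delta}=-\re(\mb a^\tH\mb\Delta\mb Q_0^\tH\mb a)$ we have
\[
\|(\mb Q_0+\epsilon\mb\Delta)^\tH\mb a\|^2=1-2\epsilon f_{\mb\Delta}+\epsilon^2\|\mb\Delta^\tH\mb a\|^2 .
\]
Thus the conic hull of $\mathcal B-\mb Q_0$ lies between the sets $\{\mb\Delta:f_{\mb\Delta}>0\text{ on }\Omega\}$ and $\{\mb\Delta:f_{\mb\Delta}\ge0\text{ on }\Omega\}$. Its closure is the latter set, because $f_{-\mb Q_0}=1$. The real-linear map $\mb\Delta\mapsto f_{\mb\Delta}$ sends this shadow onto $\cP(\pm(\Lambda-\Lambda_0))$.

For the second claim, $\phi(\mb R)\ge\tr(\mb R)/\lambda$ holds exactly when $\mb T=\mb0$ is optimal in \eqref{eq:phi}. By convexity and differentiation at $\mb0$, this means $\mb a^\tH\mb R\mb a\le\lambda^2$ on $\Omega$. The matrices $\mb R\succeq\mb0$ with this property therefore form a shadow $\mathcal R$. The conic hull of $\frac{\lambda^2}M\mb I-\mathcal R$ is the closed cone of Hermitian $\mb H$ with $\mb a^\tH\mb H\mb a\ge0$ on $\Omega$, which maps linearly onto $\cP(\Lambda-\Lambda)$.
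\end{IEEEproof}

We call an array $\Lambda$ \emph{obstructed} if $\cP(\Lambda-\Lambda)$ is not a shadow for any field of view. This property is invariant under affine changes of coordinates. It is also independent of the ambient dimension, since only the projection of $\mb\nu$ onto the span of $\Lambda-\Lambda$ matters.

\begin{proposition}\label{prop}
The following arrays are obstructed:
\begin{enumerate}
\item[(A)] a planar array with affine coordinates $\xi,\eta$ such that, as functions on the array, $1,\xi,\eta,\xi^2$ are linearly independent and neither $\eta^2$ nor $\xi^3$ lies in the span of $1,\xi,\eta,\xi^2,\xi\eta$;
\item[(B)] five sensors on a parabola;
\item[(C)] six sensors on an ellipse;
\item[(D)] the array $\{(0,0),(1,0),(2,0),(2,1),(2,2)\}$;
\item[(E)] five sensors that do not lie in a plane.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:geo}
A planar array with $M\ge6$ that is not contained in two parallel lines has an obstructed subarray of at most six sensors.
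\end{lemma}

Proposition~\ref{prop} is proved in Section~\ref{sec:obs}, and Lemma~\ref{lem:geo} is deduced from it in Appendix~\ref{app:geo}.

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}(b)]
Section~\ref{sec:impl} shows that (iii) implies (i) and (ii). Assume (i) or (ii). Let $\Lambda'$ consist of any six sensors and $\Lambda_0$ of five of them. Then $\Lambda'-\Lambda'\subset\pm(\Lambda-\Lambda_0)$. By Lemma~\ref{lem:red}, no subarray of at most six sensors is obstructed. Hence $\Lambda$ lies in a plane by (E), and on two parallel lines by Lemma~\ref{lem:geo}.

Translate the array so that $\mb\rho_1=\mb0$, and let $d'$ be the dimension of its span. The cone $\cP(\pm\Lambda)$ is a shadow, so by duality the convex hull of $\mb a(\Omega)$ is semialgebraic. The points of this hull with only unimodular entries are exactly those of $\mb a(\Omega)$. Thus $\mb a(\Omega)$ is semialgebraic, of dimension at most $d'$, and its real Zariski closure has the same dimension \cite[Sec.~2.8]{bcr}.

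By analytic continuation, this Zariski closure contains the closure of $\mb a(\R^d)$. By Kronecker's theorem, the latter is a torus whose dimension is the rank of the additive group generated by $\Lambda$. That rank is therefore at most $d'$, so the group is a lattice. Take for $\mb b_1$ a shortest nonzero lattice vector in the direction of the lines. If both lines are occupied, take for $\mb b_2$ a difference of two sensors on different lines. This gives \eqref{eq:tworow}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:ura}]
If $d=2$ and $\min(M_1,M_2)=2$, then $\Lambda$ is a two-row array. In the other cases we apply Lemma~\ref{lem:red}.

First take $\Lambda_0=\{\mb0\}$. If $d=2$ and $M_1,M_2\ge3$, then $\pm\Lambda$ contains the co-array of (D). If $d\ge3$ and $\Lambda$ is not the $2\times2\times2$ array, then $\Lambda$ contains a path of four increasing unit steps in at least three coordinate directions. Its five vertices are of type (E), and their co-array lies in $\pm\Lambda$.

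For the $2\times2\times2$ array take $\Lambda_0=\{(0,0,0),(1,0,0)\}$. Adding $(0,1,0)$, $(1,1,0)$ and $(1,1,1)$ gives an array of type (E) whose co-array lies in $\pm(\Lambda-\Lambda_0)$.
\end{IEEEproof}

\section{Implementation for Two-Row Arrays}\label{sec:impl}

The positive part follows from a known decomposition of block Toeplitz matrices. Let $\mb h(z)=[1,z,\dots,z^{L-1}]^\tT$. By \cite{gurvits}, see also \cite[Lemma~2]{yxs}, every positive semidefinite $2\times2$ block matrix with $L\times L$ Toeplitz blocks is a finite sum
\begin{equation}\label{eq:block}
\sum_k\mb v_k\mb v_k^\tH\otimes\mb h(z_k)\mb h^\tH(z_k),\quad\mb v_k\in\mathbb C^2,\ |z_k|=1.
\end{equation}
The cited statement has the two Kronecker factors interchanged, which is a permutation of rows and columns.

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}(a)]
Up to a phase, the steering vectors are exactly the vectors $\mb J\mb g$ with $\mb g=[1,w]^\tT\otimes\mb h(z)$ and $|z|=|w|=1$. Each matrix $\mb g\mb g^\tH$ has the form \eqref{eq:sdpc}.

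Conversely, write a matrix $\mb\varGamma$ of the form \eqref{eq:sdpc} as in \eqref{eq:block}. Its two diagonal blocks agree. The sum is therefore unchanged if both diagonal entries of each $\mb v_k\mb v_k^\tH$ are replaced by their mean $\sigma_k$. The lower left entry has modulus at most $\sigma_k$, so it equals $\sigma_k(w_k+w_k')/2$ with $|w_k|=|w_k'|=1$. The modified $2\times2$ matrix is then
\[
\frac{\sigma_k}2\begin{bmatrix}1\\w_k\end{bmatrix}\begin{bmatrix}1\\w_k\end{bmatrix}^\tH+\frac{\sigma_k}2\begin{bmatrix}1\\w_k'\end{bmatrix}\begin{bmatrix}1\\w_k'\end{bmatrix}^\tH .
\]
Hence $\mb J\mb\varGamma\mb J^\tT$ ranges exactly over $\cT$, and the construction provides $\mb A$ and $\hat{\mb S}$. Finally, $\tr(\mb J\mb\varGamma\mb J^\tT)=M[\mb T_0]_{1,1}$, and \eqref{eq:sdpb} says $\mb U\succeq(\mb J\mb\varGamma\mb J^\tT+\lambda\mb I)^{-1}$. Thus \eqref{eq:sdp} is \eqref{eq:phi}.
\end{IEEEproof}

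Program \eqref{eq:sdp} is an exact covariance SDP. As in \cite{sparrow}, an exact SDP for $N$ snapshots results from replacing the off-diagonal blocks in \eqref{eq:sdpb} by $\mb Y^\tH$ and $\mb Y$, and $\tr(\mb U\hat{\mb R})$ by $\tr(\mb U)/N$, where $\mb U$ is now $N\times N$.

\section{Obstructed Arrays}\label{sec:obs}

In this section we prove Proposition~\ref{prop}. We magnify the steering vector near one frequency, at different rates in different directions. A semidefinite representation forces certain limit polynomials to be sums of squares, and for each array we find one that is not.

\subsection{A Local Test}

A \emph{chart} consists of real analytic coordinates $\mb x$ centered at $\mb\nu=\mb0$ and positive integer weights $w_1,\dots,w_d$. We regard functions of $\mb\nu$ near $\mb0$ as functions of $\mb x$ and put $t\circ\mb x=(t^{w_1}x_1,\dots,t^{w_d}x_d)$. Every nonzero analytic function satisfies
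\[
q(t\circ\mb x)=t^n\big(q^\circ(\mb x)+O(t)\big)\quad(t\to0),
\]
locally uniformly in $\mb x$, where $q^\circ\ne0$ is a weighted homogeneous polynomial. We call $n$ the \emph{order} and $q^\circ$ the \emph{leading form} of $q$.

We use the following result \cite[Proposition~3.2]{scheiderer}. If a closed convex cone $\mathcal C\subset\R^n$ is a shadow, then there are a real algebraic set $\mathcal X$, a polynomial map $\varpi:\mathcal X\to\R^n$ whose image contains $\mathcal C$, and a finite-dimensional space $\mathcal U$ of polynomials on $\mathcal X$ with this property: for every linear form $\ell\ge0$ on $\mathcal C$, the function $\ell(\varpi(\cdot))$ is a sum of squares of elements of $\mathcal U$. The next lemma is a translation-invariant version of the rescaling argument in \cite[Sec.~4]{scheiderer}.

\begin{lemma}\label{lem:limit}
Let $\cP(D)$ be a shadow and fix a chart. Let $f_t\in\cV(D)$ be nonnegative on $\Omega-\Omega$ for all small $t>0$. If $f_t(t\circ\mb x)\to G(\mb x)$ locally uniformly as $t\to0$, then $G$ is a sum of squares of real polynomials.
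\end{lemma}

\begin{IEEEproof}
Let $\mathcal C$ be the dual cone of $\cP(D)$, and let $\psi(\mb\nu)$ be evaluation at $\mb\nu$, so that $\psi(\Omega)\subset\mathcal C$. Apply the quoted result and choose a semialgebraic section $\sigma:\mathcal C\to\mathcal X$ of $\varpi$. There is a finite partition of $\mathcal C$ into semialgebraic analytic manifolds on each of which $\sigma$ is analytic \cite{bcr}. Membership in a piece is decided by the signs of finitely many polynomials. Composed with $\psi$, these are analytic, so they all have constant sign on some ball in $\Omega$. Thus $\sigma(\psi(\cdot))$ is analytic near the center $\mb\nu_0$ of that ball.

The translate $f_t(\cdot-\mb\nu_0)$ lies in $\cP(D)$. Hence, on a fixed neighborhood of $\mb0$, every $f_t$ is a sum of squares from one finite-dimensional space of analytic functions. Choose a basis $u_i$ of this space adapted to the filtration by order, so that the leading forms $u_i^\circ$ are linearly independent. Let $n_i$ be the orders, and let $\mb u_t(\mb x)$ have the entries $t^{-n_i}u_i(t\circ\mb x)$. Then
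\[
f_t(t\circ\mb x)=\mb u_t^\tT(\mb x)\mb G_t\mb u_t(\mb x),\qquad\mb G_t\succeq\mb0 .
\]
The integral of $\mb u_t\mb u_t^\tT$ over the unit cube tends to a positive definite matrix, so $\mb G_t$ is bounded. Any limit point of $\mb G_t$ writes $G$ as a sum of squares of linear combinations of the $u_i^\circ$.
\end{IEEEproof}

To apply Lemma~\ref{lem:limit} we need functions that are nonnegative on a large set, whereas the limit sees only one point. The following test avoids this problem. For a given array and chart, let $\cW$ be the complex span of the leading forms of all nonzero linear combinations of $a_1,\dots,a_M$. This is a weighted version of the least space of de Boor and Ron \cite{deboor}. It has dimension $M$ and contains~$1$.

\begin{lemma}\label{lem:test}
Assume that $\cP(\Lambda-\Lambda)$ is a shadow and that the nonconstant leading forms have no common real zero except $\mb0$. Let $\mb p,\mb r$ be vectors with entries in $\cW$ such that $\|\mb p\|+\|\mb r\|\to\infty$ as $\|\mb x\|\to\infty$. Let $\tau\in\R$, and suppose that
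\[
g=\|\mb r\|^2-\tau\ge0\quad\text{on}\quad\cZ=\{\mb x\in\R^d:\mb p(\mb x)=\mb0\}.
\]
Then $g=\sum_iu_i^2$ on $\cZ$, with real polynomials $u_i$ that satisfy
\begin{equation}\label{eq:growth}
|u_i|\le C(1+\|\mb p\|+\|\mb r\|)\quad\text{on }\R^d
\end{equation}
for some constant $C$.
\end{lemma}

\begin{IEEEproof}
Fix $\delta,\epsilon>0$. The set $\{\|\mb p\|\le1,\ g\le-\delta\}$ is compact and disjoint from $\cZ$, and $g\ge-\tau$ everywhere. Hence $G=\gamma\|\mb p\|^2+g+\delta$ is nonnegative on $\R^d$ for some $\gamma>0$.

Choose combinations $q_i$ of the $a_m$, of orders $n_i>0$, such that $1$ and the $q_i^\circ$ form a basis of $\cW$. Put $q_{i,t}=t^{-n_i}q_i$. Define $\mb p_t,\mb r_t$ by replacing $1$ with $a_1$ and $q_i^\circ$ with $q_{i,t}$ in $\mb p,\mb r$. Let
\begin{multline*}
f_t=\gamma\|\mb p_t\|^2+\|\mb r_t\|^2-\tau+\delta\\
+\epsilon\Big(1+\sum_i|q_{i,t}|^2\Big)+\frac1t\sum_m|a_m-a_1|^2 .
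\end{multline*}
Then $f_t\in\cV(\Lambda-\Lambda)$. At $t\circ\mb x$ the last term is $O(t)$. Hence, locally uniformly,
\begin{equation}\label{eq:Geps}
f_t(t\circ\mb x)\to G+\epsilon\Big(1+\sum_i|q_i^\circ|^2\Big)\ge\epsilon .
\end{equation}

We claim that $f_t\ge0$ on $\Omega-\Omega$ for small $t$. Otherwise $f_t(\mb\nu_t)<0$ along a sequence $t\to0$ with $\mb\nu_t\to\mb\nu_*$. All terms of $f_t$ other than $-\tau$ are nonnegative, so they are bounded at $\mb\nu_t$. The last term shows that all $a_m(\mb\nu_*)$ coincide. Therefore $\mb\nu_*$ is a period of every term, and we may assume $\mb\nu_*=\mb0$.

Write the coordinates of $\mb\nu_t$ as $s\circ\mb y$, with $\max_k|y_k|=1$ and $0\le s\to0$. The numbers
\[
|q_{i,t}(\mb\nu_t)|=(s/t)^{n_i}\,|q_i^\circ(\mb y)+O(s)|
\]
are bounded, while $\max_i|q_i^\circ(\mb y)|$ is bounded away from zero. So $s/t$ is bounded, and $f_t(\mb\nu_t)<0$ contradicts \eqref{eq:Geps}. This proves the claim.

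By Lemma~\ref{lem:limit}, the limit in \eqref{eq:Geps} is a sum of squares of polynomials. Sums of squares from a finite-dimensional function space are closed under pointwise limits, because finitely many point values bound the Gram matrix. Letting $\epsilon\to0$ thus gives $G=\sum_iu_i^2$. These $u_i$ satisfy a bound \eqref{eq:growth}, and $g+\delta=\sum_iu_i^2$ on $\cZ$. The polynomials satisfying such a bound form a finite-dimensional space that does not depend on $\delta$. Restricting this space to $\cZ$ and letting $\delta\to0$ completes the proof.
\end{IEEEproof}

Two consequences are used throughout. Every $u_i$ vanishes at the points of $\cZ$ where $g=0$. Moreover, evaluating \eqref{eq:growth} at $t\circ\mb x$ with $t\to\infty$ shows that the weighted degree of $u_i$ is at most the largest weighted degree in $\mb p,\mb r$.

To compute $\cW$, let $1,\xi_1,\dots,\xi_d$ be a basis of the affine functions on an array that affinely spans $\R^d$. After a linear change of frequency coordinates, and up to a common phase that does not affect leading forms, $a_m=\mathrm e^{\tj\theta(\mb\rho_m)}$ with $\theta=\sum_ix_i\xi_i$. For $c\in\R^M$ and a function $\xi$ on the array, write $c(\xi)=\sum_mc_m\xi(\mb\rho_m)$. Then
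\begin{equation}\label{eq:taylor}
q_c=\sum_mc_ma_m=\sum_{n\ge0}\frac{\tj^n}{n!}\,c(\theta^n).
\end{equation}
In each case below we assume that $\cP(\Lambda-\Lambda)$ is a shadow and derive a contradiction. The hypotheses of Lemma~\ref{lem:test} on common zeros and growth can be read off from the displayed polynomials.

\subsection{Planar Arrays}

The first three cases follow Hilbert's method of finding a point set on which the admissible polynomials obey a linear relation \cite{blekherman}.

\begin{IEEEproof}[Proof of (A)]
Let $\theta=x\xi+y\eta$, with weights $(2,3)$. The terms of order at most $5$ in \eqref{eq:taylor} involve $1,\xi,\eta,\xi^2,\xi\eta$, and those of order $6$ involve $\eta^2$ and $\xi^3$. By independence, $x,y,x^2\in\cW$. A generic $c$ that annihilates the first five functions has $c(\eta^2)\ne0$ and $c(\xi^3)\ne0$. Thus $y^2+\tj\kappa x^3\in\cW$ for some real $\kappa\ne0$. Take
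\[
p=y^2-1+\tj\kappa(x^3-x),\qquad g=(x^2+x+y)^2-1 .
\]
Then $\cZ=\{-1,0,1\}\times\{-1,1\}$, and $g$ vanishes on $\cZ$ except for $g(1,1)=8$.

Each $u_i$ has weighted degree at most $6$, so its odd part in $y$ is $y(\alpha+\beta x)$. Its zeros at $(-1,\pm1)$ and $(0,\pm1)$ give $\alpha=\beta=0$. Hence $u_i(1,1)=u_i(1,-1)=0$, a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of (B)]
Choose coordinates with $\eta=-\xi^2/2$ on the array, so that $1,\xi,\dots,\xi^4$ are independent. Let $\theta=x\xi+y\eta$, with weights $(1,2)$. Then $\mathrm e^{\tj\theta}=\sum_n(\tj\xi)^nH_n(x,y)/n!$, where $H_n$ is weighted homogeneous of degree $n$. Hence $\cW$ contains
\[
H_1=x,\quad H_2=x^2+\tj y,\quad H_4=x^4+6\tj x^2y-3y^2 .
\]
Take
\[
p=H_4-6H_2+8=x^4-6x^2+8-3y^2+6\tj y(x^2-1).
\]
Then $\cZ$ consists of the eight points $(\pm1,\pm1)$, $(\pm\sqrt2,0)$, $(\pm2,0)$, and $3y^2=x^4-6x^2+8$ on $\cZ$. For $\mb r=[H_2+\alpha x+\beta,\ x+\gamma]^\tT$ with real parameters, $\|\mb r\|^2$ equals
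\[
\tfrac43x^4+2\alpha x^3+(\alpha^2+2\beta-1)x^2+2(\alpha\beta+\gamma)x+\mathrm{const}
\]
on $\cZ$. We can thus choose $\alpha,\beta,\gamma,\tau$, in this order, so that $g$ agrees on $\cZ$ with
\[
\chi(x)=\tfrac43(x+2)(x+\sqrt2)(x^2-1),
\]
which is nonnegative there.

Each $u_i$ has weighted degree at most $4$. After eliminating $y^2$, it agrees on $\cZ$ with $v_0(x)+yv_1(x)$, where $\deg v_0\le4$. Its zeros force $v_0$ to vanish at $-2,-\sqrt2,\pm1$, so $v_0$ is a multiple of $\chi$. Consequently $\chi=C'\chi^2$ at both $x=\sqrt2$ and $x=2$, with the same $C'$. This contradicts $0<\chi(\sqrt2)<\chi(2)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of (C)]
Choose coordinates in which $\zeta=\xi+\tj\eta$ is unimodular on the array. Let $\theta=x\xi+y\eta$, with weights $(1,1)$. The functions $1,\xi,\eta,\xi^2,\xi\eta$ are independent and $\eta^2=1-\xi^2$, so $x,y,xy\in\cW$. A real $c\ne0$ that annihilates them also annihilates $\zeta^{-2},\dots,\zeta^2$. By the Vandermonde determinant, $c(\zeta^3)\ne0$. Moreover,
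\[
c(\theta^3)=\tfrac14\re\big(c(\zeta^3)(x-\tj y)^3\big).
\]
Rotate the coordinates so that $c(\zeta^3)$ is a positive multiple of $1-\tj$. Then $h=(x+y)(x^2-4xy+y^2)\in\cW$. Take
\[
\mb p=[h-7x-7y+6,\ xy]^\tT,\qquad g=(2x-1)^2-1 .
\]
The set $\cZ$ consists of $(s,0)$ and $(0,s)$ with $s\in\{1,2,-3\}$. The function $g$ vanishes on $\cZ$ except for $g(2,0)=8$ and $g(-3,0)=48$.

By \eqref{eq:growth}, $u_i$ has degree at most $3$, and its cubic part vanishes on the three real lines $h=0$. This part is therefore a multiple of $h$, so $u_i$ agrees on $\cZ$ with a polynomial of degree at most $2$. That polynomial has three zeros on the $y$-axis and hence vanishes at the origin. It also vanishes at $(1,0)$, so on the $x$-axis it is a multiple of $g$. As in (B), this contradicts $0<g(2,0)<g(-3,0)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of (D)]
Here we use Lemma~\ref{lem:limit} directly. The co-array is $D=\pm\{0,1,2\}^2$. Let $(x,y)=-\pi\mb\nu^\tT$, with weights $(1,5)$, and put $z=\mathrm e^{\tj x}$, $w=\mathrm e^{\tj y}$,
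\[
X=t^{-2}|z-1|^2,\qquad S=t^{-10}|w-1|^2 .
\]
We have $X^2-3X=t^{-4}\re\alpha_t(z)$ for a quadratic polynomial $\alpha_t$ whose coefficients are bounded as $t\to0$. Since $|w-1|^2w=-(w-1)^2$, the function
\[
f_t=X+S^2+t^{-4}S\re\big(\alpha_t(z)w\big)+\sqrt t\,(1+S^2)
\]
lies in $\cV(D)$. Its third term is $(X^2-3X)S+O(tS^{3/2})$, uniformly in $(x,y)$. By the inequality of arithmetic and geometric means, $X+S^2+X^2S\ge3XS$. Hence $f_t\ge0$ everywhere for small $t$.

The limit in Lemma~\ref{lem:limit} is the Choi--Lam polynomial $x^2+y^4+x^4y^2-3x^2y^2$ \cite{choilam}. It is not a sum of squares: its Newton polygon admits only the monomials $x,y^2,x^2y,xy$ in the squares, which would make the coefficient of $x^2y^2$ nonnegative.
\end{IEEEproof}

\subsection{Nonplanar Arrays}

Five sensors that are not coplanar span three or four dimensions. In three dimensions we make $\cZ$ a curve with a cusp, a type of singularity known to obstruct sums of squares \cite{gn}.

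\begin{IEEEproof}[Proof of (E), dimension three]
The affine functions on the array form the kernel of some $c\in\R^5\setminus\{0\}$. Appendix~\ref{app:b} provides $b\in\R^5$ with nonzero entries such that the function $\xi(\mb\rho_m)=c_m/b_m$ satisfies
\begin{equation}\label{eq:b}
b(1)=b(\xi)=b(\xi^2)=0,\quad b(\xi^3)\ne0,\quad b(\xi^4)\ne0 .
\end{equation}
Note that $b(\xi f)=c(f)$ for every function $f$. Thus $\xi$ is affine and nonconstant, and $\xi^2$ is not affine.

Complete $1,\xi$ to a basis $1,\xi,\eta$ of the common kernel of $b$ and $c$, and choose an affine $\zeta$ with $b(\zeta)=1$. Then $b(\xi\eta)=b(\xi\zeta)=0$. Also $b(\eta^2)\ne0$. Otherwise the nondegenerate bilinear form $(f,f')\mapsto b(ff')$ on a five-dimensional space would vanish on the three-dimensional span of $1,\xi,\eta$.

Let $\theta=x\xi+y\eta+z\zeta$. The function $v=\im q_b$ equals $z$ plus terms of degree at least $3$. We use the chart $(x,y,v)$ with weights $(1,2,4)$, in which $z$ has order at least $3$. Since $1,\xi,\eta,\xi^2$ are independent, $x,y,x^2\in\cW$. By \eqref{eq:taylor},
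\[
q_b^\circ=-\tfrac12b(\eta^2)y^2+\tfrac1{24}b(\xi^4)x^4+\tj v .
\]
As $(x-1)^3(x+3)=x^4-6x^2+8x-3$, the space $\cW$ contains
\[
p=y^2+\kappa(x-1)^3(x+3)+\tj\kappa'v
\]
with real $\kappa,\kappa'\ne0$.

If $\kappa>0$, then $-3\le x\le1$ on $\cZ$, and we take $g=(x-2)^2-1$. If $\kappa<0$, then $|x|\ge1$ on $\cZ$, and we take $g=x^2-1$. In both cases $g\ge0$ on $\cZ$, and $g$ vanishes at the non-isolated point $(1,0,0)$ of $\cZ$. Near this point, $v=0$ and $y=O(|x-1|^{3/2})$ on $\cZ$, so $\sum_iu_i^2=O(|x-1|^2)$. But $g\sim2|x-1|$, a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of (E), dimension four]
Now every function on the array is affine. Choose $\xi$ with five distinct nonzero values, so that any five consecutive powers of $\xi$ form a basis. We use the chart $(x,y,z,v)$ with weights $(2,3,4,6)$ defined by
\[
\theta=x\xi+y\xi^{-1}+z\xi^2+(v+x^3/6)\xi^3 .
\]
Up to terms of order at least $7$,
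\begin{multline*}
\mathrm e^{\tj\theta}=1+\tj x\xi+\tj y\xi^{-1}+(\tj z-x^2/2)\xi^2-xy\\
+(\tj v-xz)\xi^3-y^2\xi^{-2}/2 .
\end{multline*}
Apply the basis dual to $\xi^{-1},\dots,\xi^3$. The element dual to $\xi^3$ does not annihilate $\xi^{-2}$. Hence $\cW$ contains $x$, $y$, $x^2-2\tj z$ and $y^2+\kappa(xz-\tj v)$ for some real $\kappa\ne0$. Take
\begin{align*}
\mb p&=[x^2-1-2\tj z,\ y^2-1+\kappa(xz-\tj v)]^\tT,\\
g&=(x+y+1)^2-1 .
\end{align*}
Then $\cZ$ consists of the four points $(\pm1,\pm1,0,0)$, and $g$ vanishes at exactly three of them.

Each $u_i$ has weighted degree at most $6$, so its odd part in $y$ is $\alpha y+\beta xy$. At the points $(s^2,\pm s^3,-s^4/\kappa,0)$, the bound \eqref{eq:growth} is $O(s^4)$ as $s\to\infty$. Hence $\beta=0$. Every other monomial of weighted degree at most $6$ agrees on $\cZ$ with an affine function of $(x,y)$. Thus $u_i$, which vanishes at three corners of the square, vanishes at the fourth. This is a contradiction.
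\end{IEEEproof}

\section{Relation to Existing Results}\label{sec:related}

\subsection{Atomic Norm Minimization}

The atomic norm $\|\mb Y_0\|_{\mathcal A}$ is the infimum of $\|\mb X\|_{2,1}$ over all representations $\mb Y_0=\mb A\mb X$. Problem \eqref{eq:l21} therefore minimizes $\frac12\|\mb Y-\mb Y_0\|_\tF^2+\lambda\sqrt N\|\mb Y_0\|_{\mathcal A}$ over $\mb Y_0$. A semidefinite representation of the atomic norm, or of its dual norm, would give an exact SDP in the sense of Definition~\ref{def}. The negative parts of Theorems~\ref{th:main} and~\ref{th:ura} thus apply to ANM as well.

In particular, from $3\times3$ samples on, no fixed level of the hierarchy in \cite{xu} is exact for all data, and no other SDP can take its place. This is consistent with the exactness of relaxations for individual data, as in \cite{yxs,sanchez}, and with approximation to any prescribed accuracy.

\subsection{Sums of Squares and Spectrahedral Shadows}

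The extension property studied in \cite{rudin,gabardo,bn} asks whether one specific matrix inequality describes $\cT$. The description of $\cT$ in Section~\ref{sec:impl} is a result of this classical type, and we claim no novelty for it. It is also known that sums of squares on the two-dimensional torus admit no uniform degree bounds \cite{stable,dkmv}. For rectangular arrays, the non-representability of $\cP(\Lambda-\Lambda)$ is close to Scheiderer's examples \cite{scheiderer}. The new step in our work is Lemma~\ref{lem:test}, which together with Proposition~\ref{prop} reaches arbitrary arrays of five or six sensors.

Bodirsky, Kummer and Thom \cite{bkt} characterize the supports for which the nonnegative real polynomials form a shadow, and deduce that the copositive cone of order $n\ge5$ is not one. Case (E) gives a counterpart for the complex cut polytope, whose semidefinite liftings are studied in \cite{sinjorgo}.

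\begin{corollary}
For $n\ge5$, the set
\[
\mathrm{CUT}^n_\infty=\operatorname{conv}\{\mb z\mb z^\tH:\mb z\in\mathbb C^n,\ |z_1|=\dots=|z_n|=1\}
\]
is not a spectrahedral shadow.
\end{corollary}

\begin{IEEEproof}
By projection it suffices to treat $n=5$. Let $\Lambda$ consist of $\mb0$ and the unit vectors of $\R^4$, and let $\Omega=[-1,1]^4$. The dual cone of $\mathrm{CUT}^5_\infty$ maps linearly onto $\cP(\Lambda-\Lambda)$, which is not a shadow by (E).
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We have shown that the exact gridless SPARROW formulation extends from ULAs to two-row arrays and, for six or more sensors, to no other geometry. For rectangular arrays in the plane this limit is already present with one snapshot.

Some small cases remain open. We have not classified all arrays with four or five sensors, nor general arrays with at most four snapshots, and we do not claim that the thresholds in Theorem~\ref{th:main}(b) are the smallest possible. Among the arrays of Theorem~\ref{th:ura}, only the $2\times2\times2$ array with one snapshot is undecided.

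\appendices

\section{Proof of Lemma~\ref{lem:geo}}\label{app:geo}

A \emph{cross} consists of three sensors on one line and two on a second line, where the lines meet in one point and none of the five sensors is at that point. Take the lines to be $\eta=0$ and $\xi=0$, respectively. Then $\xi\eta=0$ on the cross.

The functions $1,\xi,\xi^2,\eta,\eta^2$ are independent on the cross: the three sensors eliminate the first three coefficients of a relation, and the other two eliminate the rest. The functions $1,\xi,\xi^2,\xi^3,\eta$ are independent as well: the two sensors on $\xi=0$ eliminate the coefficient of $\eta$, and $\xi$ takes four values. So a cross is obstructed by (A).

\subsubsection*{All sensors lie on a conic} By assumption, the conic is an ellipse, a parabola, a hyperbola or a pair of intersecting lines. The first two cases are (C) and (B). On a hyperbola we may take $\eta=1/\xi$. Any five sensors then satisfy (A), since five consecutive powers of $\xi$ are independent. For intersecting lines, each line carries at least two sensors besides the intersection point, as otherwise two parallel lines would cover the array. Since $M\ge6$, one of them carries three, so the array contains a cross.

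\subsubsection*{No conic contains all sensors} The evaluation matrix of the six monomials of degree at most $2$ then has rank $6$. We may thus pass to six sensors that lie on no conic. In particular, no four of them are collinear. Every function $f$ on these sensors has a unique interpolating polynomial of degree at most $2$. Let $Q[f]$ be its homogeneous quadratic part.

Suppose that the six sensors are not obstructed. Then (A) fails in all affine coordinates. This means that $Q[\xi^3]$ is divisible by the linear part of $\xi$, for every nonconstant affine $\xi$.

For linear forms $\ell\ne0$ write $Q[\ell^3]=\ell B(\ell)$. The map $B$ is continuous and even. The odd function $\det(\ell,B(\ell))$ therefore has a zero, at which $Q[\ell^3]=\alpha\ell^2$. For $\xi=\ell-\alpha/3$ we get $Q[\xi^3]=0$.

Let $\eta$ be a second affine coordinate. The form $Q[(\xi+s\eta)^3]$ vanishes at the vector $(-s,1)$ for every $s$. The term linear in $s$ shows that $Q[\xi^2\eta]$ has no $\eta^2$ term. Adding a constant to $\eta$ removes its $\xi^2$ term. On the six sensors we now have
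\[
\xi^3=A_0,\qquad\xi^2\eta=\beta\xi\eta+A_1,
\]
with affine $A_0,A_1$. Computing $\xi^3\eta$ in two ways gives
\[
\eta(A_0-\beta^2\xi)=(\xi+\beta)A_1 .
\]
Both sides have degree at most $2$, so this is an identity of polynomials. Hence $A_1=\gamma\eta$ and $A_0=\beta^2\xi+\gamma(\xi+\beta)$ for some $\gamma$. With $F=\xi^2-\beta\xi-\gamma$, the two relations read $(\xi+\beta)F=0$ and $\eta F=0$. So $F$ vanishes at every sensor other than $(-\beta,0)$. It follows that three sensors lie on a line $\mathcal L$, two sensors $R_1,R_2$ lie on a parallel line, and the sixth sensor $O$ lies on neither.

The six sensors contain no cross. Hence the line $OR_i$ meets $\mathcal L$ in a sensor $P_i$, for $i=1,2$, and $P_1\ne P_2$. Let $P_3$ be the third sensor on $\mathcal L$. The line $P_3R_2$ contains none of the collinear sensors $O,R_1,P_1$, and their line contains neither $P_3$ nor $R_2$. To avoid a cross, $P_3R_2$ must be parallel to $OR_1$. Likewise $P_3R_1$ is parallel to $OR_2$. In coordinates with $O=(0,0)$, $R_1=(1,0)$ and $R_2=(0,1)$, this gives $P_3=(1,1)$, $P_1=(2,0)$ and $P_2=(0,2)$.

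The co-array of these six points consists of all integer pairs $(k,l)$ with $|k|,|l|,|k+l|\le2$. It contains the co-array of the cross
\[
\{(-1,0),(0,0),(1,0),(0,1),(1,-1)\}.
\]
Thus the six sensors are obstructed, contrary to our supposition. \hfill\IEEEQED

\section{Existence of the Vector in \eqref{eq:b}}\label{app:b}

We have $c(1)=0$, so $b(\xi)=0$ for every $b$ with nonzero entries. Since the sensors are distinct, at least three entries of $c$ are nonzero, say $c_1,c_2,c_3$. Write $\xi_m=c_m/b_m$. As a function of $b$, the quantity $F_n=b(\xi^n)$ has the gradient $(1-n)\xi^n$. We need a point with $F_0=F_2=0$ and $F_3F_4\ne0$.

Fix $b_4,b_5>0$ with $c_2^2/(b_4+b_5)^2\ne c_4^2/b_4^2$. Let $b_3=\epsilon>0$ be small and put $b_2=-b_1-b_3-b_4-b_5$, so that $F_0=0$. The function $F_2=\sum_mc_m^2/b_m$ is positive at $b_1=-\sqrt\epsilon$ and tends to $-\infty$ as $b_1\uparrow0$. It therefore has a zero in between. At this zero, $\xi_3^2\to\infty$ and $\xi_2^2\to c_2^2/(b_4+b_5)^2\ne\xi_4^2$ as $\epsilon\to0$. For small $\epsilon$, the function $\xi^2$ thus takes at least three values, so $1,\xi^2,\xi^4$ are independent.

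If $\xi$ took exactly three values, the indicator function of each level set would be a quadratic polynomial in $\xi$, and $b$ would annihilate it. One of the three level sets would be a single sensor, contradicting $b_m\ne0$. So $\xi$ takes at least four values, and $1,\xi^2,\xi^3$ are independent as well.

Near this point, $\{F_0=F_2=0\}$ is therefore a smooth manifold on which $F_3$ and $F_4$ have nonzero differentials. Their zero sets are nowhere dense in it, so some nearby $b$ satisfies \eqref{eq:b}. \hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{malioutov}
D.~Malioutov, M.~\c{C}etin, and A.~S. Willsky, ``A sparse signal reconstruction perspective for source localization with sensor arrays,'' \emph{IEEE Trans. Signal Process.}, vol.~53, pp. 3010--3022, 2005.

\bibitem{sparrow}
C.~Steffens, M.~Pesavento, and M.~E. Pfetsch, ``A compact formulation for the $\ell_{2,1}$ mixed-norm minimization problem,'' arXiv:1606.07231, 2016.

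\bibitem{tang}
G.~Tang, B.~N. Bhaskar, P.~Shah, and B.~Recht, ``Compressed sensing off the grid,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, pp. 7465--7490, 2013.

\bibitem{yangxie}
Z.~Yang and L.~Xie, ``Exact joint sparse frequency recovery via optimization methods,'' \emph{IEEE Trans. Signal Process.}, vol.~64, 2016.

\bibitem{liu}
T.~Liu \emph{et al.}, ``Gridless parameter estimation in partly calibrated rectangular arrays,'' arXiv:2406.16041, 2024.

\bibitem{yxs}
Z.~Yang, L.~Xie, and P.~Stoica, ``Vandermonde decomposition of multilevel Toeplitz matrices with application to multidimensional super-resolution,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016, arXiv:1505.02510.

\bibitem{sanchez}
M.~S\'anchez-Fern\'andez, V.~Jamali, J.~Llorca, and A.~Tulino, ``Gridless multidimensional angle of arrival estimation for arbitrary 3D antenna arrays,'' arXiv:2008.12323, 2020.

\bibitem{xu}
W.~Xu, J.-F. Cai, K.~V. Mishra, M.~Cho, and A.~Kruger, ``Precise semidefinite programming formulation of atomic norm minimization for recovering $d$-dimensional ($d\ge2$) off-the-grid frequencies,'' arXiv:1312.0485, 2013.

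\bibitem{rudin}
W.~Rudin, ``The extension problem for positive-definite functions,'' \emph{Illinois J. Math.}, vol.~7, pp. 532--539, 1963.

\bibitem{gabardo}
J.-P. Gabardo, ``Trigonometric moment problems for arbitrary finite subsets of $\mathbb Z^n$,'' \emph{Trans. Amer. Math. Soc.}, vol.~350, pp. 4473--4498, 1998.

\bibitem{bn}
M.~Bakonyi and G.~N{\ae}vdal, ``The finite subsets of $\mathbb Z^2$ having the extension property,'' \emph{J. London Math. Soc.}, vol.~62, 2000.

\bibitem{scheiderer}
C.~Scheiderer, ``Spectrahedral shadows,'' \emph{SIAM J. Appl. Algebra Geom.}, vol.~2, pp. 26--44, 2018, arXiv:1612.07048.

\bibitem{fawzi}
H.~Fawzi, ``The set of separable states has no finite semidefinite representation except in dimension $3\times2$,'' \emph{Comm. Math. Phys.}, vol.~386, 2021.

\bibitem{bkt}
M.~Bodirsky, M.~Kummer, and A.~Thom, ``Spectrahedral shadows and completely positive maps on real closed fields,'' arXiv:2206.06312, 2022.

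\bibitem{np}
T.~Netzer and D.~Plaumann, \emph{Geometry of Linear Matrix Inequalities}. Birkh\"auser, 2023.

\bibitem{bcr}
J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{gurvits}
L.~Gurvits and H.~Barnum, ``Largest separable balls around the maximally mixed bipartite quantum state,'' \emph{Phys. Rev. A}, vol.~66, 062311, 2002.

\bibitem{deboor}
C.~de~Boor and A.~Ron, ``On multivariate polynomial interpolation,'' \emph{Constr. Approx.}, vol.~6, pp. 287--302, 1990.

\bibitem{blekherman}
G.~Blekherman, ``Nonnegative polynomials and sums of squares,'' \emph{J. Amer. Math. Soc.}, vol.~25, pp. 617--635, 2012.

\bibitem{choilam}
M.-D. Choi and T.-Y. Lam, ``Extremal positive semidefinite forms,'' \emph{Math. Ann.}, vol.~231, pp. 1--18, 1977.

\bibitem{gn}
J.~Gouveia and T.~Netzer, ``Positive polynomials and projections of spectrahedra,'' \emph{SIAM J. Optim.}, vol.~21, pp. 960--976, 2011.

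\bibitem{stable}
C.~Scheiderer, ``Non-existence of degree bounds for weighted sums of squares representations,'' \emph{J. Complexity}, vol.~21, pp. 823--844, 2005.

\bibitem{dkmv}
M.~A. Dritschel, I.~Klep, S.~McCullough, and J.~Vol\v{c}i\v{c}, ``Addendum to `Factoring non-negative operator valued trigonometric polynomials in two variables','' arXiv:2608.23073, 2026.

\bibitem{sinjorgo}
L.~Sinjorgo, R.~Sotirov, and M.~F. Anjos, ``Cuts and semidefinite liftings for the complex cut polytope,'' arXiv:2402.04731, 2024.

\end{thebibliography}
\end{document}
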